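# Compact Berkovich spaces embed in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre and Poineau proved that compact Berkovich spaces are angelic. We prove that, over every complete non-archimedean field, they are homeomorphic to weakly compact subsets of Hilbert spaces, and that this is optimal up to closed subspaces and countable products. We also prove a sharp quantitative form of the Favre–Poineau theorem, settle Favre's two questions on measures, and extend the Fréchet–Urysohn property to valuations of arbitrary rank.

## 1. Introduction

Throughout, $k$ is a complete non-archimedean field, possibly trivially valued. Norms and seminorms on $k$-vector spaces are ultrametric and homogeneous. "Compact" includes Hausdorff.

### Previous results

A space is *Fréchet–Urysohn* if every point in the closure of a subset is the limit of a sequence from that subset.

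- Favre [Fa, Theorem A] proved this property for the normalized generic fibre $]X[$ of a normal variety along a Cartier divisor. He deduced that compact analytic spaces over Laurent series fields are angelic.
- Poineau [Po] proved that all $k$-analytic spaces are Fréchet–Urysohn, for every $k$. To my knowledge this is the strongest countability theorem known over arbitrary fields.
- If $k$ has a countable dense subset, the analytification of a quasi-projective $d$-dimensional variety embeds in $\mathbb R^{2d+1}$, by Hrushovski, Loeser and Poonen [HLP]. Over general fields even the disc is not metrizable.

Favre asked whether every Borel measure on a Berkovich space is Radon (Question 1), and whether every Radon measure has separable support (Question 2). The second statement was known in dimension one. For the first, Jonsson [Jo] observed that a real-valued measurable cardinal yields a non-Radon Borel measure on a tree.

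### New results

A compact space is *uniform Eberlein* (UE) if it is homeomorphic to a weakly compact subset of a real Hilbert space. Such spaces are angelic, but being UE is much stronger. For example, separable UE compacta are metrizable, whereas the split interval is separable, angelic and not metrizable.

For a normed $k$-vector space $E$, let $S(E)$ be the compact space of seminorms $p\le\|\cdot\|$ on $E$, with the topology of pointwise convergence. We say that $E$ is *of countable type* if it has a dense subspace of countable dimension. The Berkovich spectrum $\mathcal M(\mathcal A)$ of a commutative Banach $k$-algebra is closed in $S(\mathcal A)$. We write $x(f)$ for $|f(x)|$.

**Theorem A.**

1. *Every compact subset of a $k$-analytic space is UE. So are $S(E)$ and $\mathcal M(\mathcal A)$ whenever $E$ and $\mathcal A$ are of countable type.*
2. *Conversely, every UE compactum embeds in a countable product of closed unit polydiscs over a suitable trivially valued field.*

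Favre's space $]X[$ is a compact subset of the trivially valued analytification of $X$, so (1) applies to it. By (2), any property of all compact Berkovich spaces that passes to closed subspaces and countable products is a consequence of (1).

The next theorem strengthens the Favre–Poineau theorem in a second direction.

**Theorem B.** *Let $V_1\subset V_2\subset\cdots$ be nonzero finite-dimensional subspaces of a normed $k$-vector space $E$. Let $A\subset S(E)$, let $x\in\overline A$, and let $(\varepsilon_j)_{j\ge1}$ be any positive numbers. There is a sequence $a_j\in A$ such that, for every $d$ and every $f\in V_d$,*
$$\#\{\,j\ge d:\ |a_j(f)-x(f)|>\varepsilon_j\|f\|\,\}\le\dim V_d-1 .$$

If $\bigcup V_d$ is dense and $\varepsilon_j\to0$, then $a_j\to x$. Thus convergence can be obtained at any prescribed speed, with a number of exceptions independent of $f$, $x$, $A$ and $k$. The bound is sharp.

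On a locally compact space, a *Borel measure* will be positive and finite on compact sets. It is *Radon* if it is inner regular with respect to compact sets. A set, or its cardinality, is *measure-free* if no countably additive probability measure defined on all its subsets vanishes on singletons. Let $\operatorname{dens}(k)$ be the least cardinality of a dense subset of $k$.

**Theorem C.** *Let $X$ be a $\sigma$-compact Hausdorff $k$-analytic space.*

1. *The support of every Borel measure on $X$ is separable and metrizable.*
2. *If $\operatorname{dens}(k)$ is measure-free, every Borel measure on $X$ is Radon. Otherwise the closed unit disc over $k$ carries a non-Radon Borel probability measure.*
3. *If $X$ is compact, its space of Radon probability measures is UE in the weak-$*$ topology. In particular, it is Fréchet–Urysohn and sequentially compact.*

Some countability hypothesis is needed, as counting measure on an uncountable disjoint union of points shows. For $\sigma$-compact spaces, Question 2 thus has a positive answer in every dimension. Question 1 has a positive answer over all fields exactly when all cardinals are measure-free, which is the case under $V=L$, for example.

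Finally, for a finitely generated $k$-algebra $R$, let $Z(R)$ be the set of equivalence classes of valuations on $R$ extending that of $k$. Valuations are written multiplicatively and may have any rank and a nonzero kernel. Identifying $z$ with the relation $z(f)\le z(g)$ makes $Z(R)$ a closed subset of $\{0,1\}^{R\times R}$ [Hu, §2]. This gives its *constructible topology*.

**Theorem D.**

1. *The Riemann–Zariski space of any finitely generated field extension is UE in the constructible topology.*
2. *$Z(R)$ is Fréchet–Urysohn in the constructible topology. If $k$ is nontrivially valued, every adic space locally of finite type over $(k,k^\circ)$ is Fréchet–Urysohn.*

### Sources of the method

The idea of excluding long "ladders" comes from Ben Yaacov. He proved that algebraically closed metric valued fields are stable [BY1] and explained the link between stability and Grothendieck's double limit criterion [BY2]. Lemma 4.1 is an elementary linear version of that stability theorem. We combine its uniformity with the theory of super weakly compact sets. Lemma 3.1 is a seminorm version of the fact that tropical rank bounds rank from below [DSS]. No model theory is needed to follow the proofs.

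## 2. Facts from functional analysis

On bounded subsets of $\ell^2(\Gamma)$, the weak topology is that of coordinatewise convergence. Closed subspaces, finite disjoint unions and countable products of UE compacta are UE; for products, use a weighted Hilbert sum. Weakly compact subsets of Banach spaces are Fréchet–Urysohn and sequentially compact. We use three further results.

**(F1)** (Benyamini–Rudin–Wage [BRW].) A Hausdorff continuous image of a UE compactum is UE. In particular, a Hausdorff space covered by finitely many UE compacta is UE.

**(F2)** (Grothendieck [Gr, Théorème 6].) Let $F$ be a set. A bounded set $H\subset\ell^\infty(F)$ is relatively weakly compact if and only if
$$\lim_i\lim_j x_j(f_i)=\lim_j\lim_i x_j(f_i)$$
for all sequences $x_j\in H$ and $f_i\in F$ for which both sides exist.

**(F3)** (Lancien–Raja [LR, Definition 1.1 and Corollary 2.4(a)], building on work of Raja and Tu.) Let $K$ be a bounded weakly closed subset of a real Banach space $B$. For a free ultrafilter $\mathcal U$, let $K^{\mathcal U}$ be the set of elements of the ultrapower $B^{\mathcal U}$ represented by families in $K$. If every $K^{\mathcal U}$ is relatively weakly compact, then $K$ is UE in its weak topology. No convexity is required.

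## 3. A lemma on seminorms

**Lemma 3.1.** *Let $f_1,\dots,f_m$ be linearly dependent vectors in a $k$-vector space, let $p_1,\dots,p_m$ be seminorms, and let $w_1,\dots,w_m>0$. Put $u_{ij}=p_j(f_i)/w_i$ and assume that all $u_{jj}>0$. Then there are a nonempty set $C\subset\{1,\dots,m\}$ and a permutation $\sigma$ of $C$ without fixed points such that*
$$\prod_{j\in C}u_{jj}\le\prod_{j\in C}u_{\sigma(j)j}.$$

*Proof.* Take a relation $\sum_{i\in I}\lambda_if_i=0$ with $I\ne\emptyset$ and all $\lambda_i\ne0$. No $f_i$ is zero, so $|I|\ge2$. For each $j\in I$, the ultrametric inequality gives $\sigma(j)\in I\setminus\{j\}$ with
$$|\lambda_j|\,p_j(f_j)\le|\lambda_{\sigma(j)}|\,p_j(f_{\sigma(j)}).$$
Let $C$ be a cycle of the map $\sigma:I\to I$. Multiply these inequalities over $C$ and divide by $\prod_{j\in C}|\lambda_j|w_j$. ∎

Note that $\sigma(c)>c$ for $c=\min C$.

## 4. Proof of Theorem A(1)

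Let $H\subset[0,1]^F$ and $0<r<s<1$. An *$(r,s)$-ladder of length $m$* in $H$ consists of $x_1,\dots,x_m\in H$ and $f_1,\dots,f_m\in F$ such that
$$x_j(f_i)>s\quad(i<j),\qquad x_j(f_i)<r\quad(i>j).$$
Call $H$ *stable* if, for each pair $(r,s)$, the lengths of its $(r,s)$-ladders are bounded.

Let $V$ be a normed $k$-vector space of finite dimension $N\ge1$. We embed $S(V)$ as a closed subset of $[0,1]^{V\setminus\{0\}}$ by $p\mapsto(p(f)/\|f\|)_f$.

**Lemma 4.1.** *$S(V)$ is stable.*

*Proof.* Choose $\theta\in(0,1)$ with $\theta^{N+1}>r/s$. Given an $(r,s)$-ladder $(p_j),(f_i)$, colour each pair $i<j$ by the integer $h\ge0$ such that
$$\theta^{h+1}<p_j(f_i)/\|f_i\|\le\theta^h .$$
Since $\theta^h>s$, the number of colours is bounded in terms of $s$ and $\theta$. If the ladder is long enough, Ramsey's theorem gives indices $i_1<\dots<i_{2N+2}$ all of whose pairs have the same colour $h$. Put $u=\theta^h>s$.

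For $1\le a,b\le N+1$, set $g_a=f_{i_{2a-1}}$, $q_b=p_{i_{2b}}$ and $u_{ab}=q_b(g_a)/\|g_a\|$. Then
$$\theta u<u_{ab}\le u\quad(a\le b),\qquad u_{ab}<r<u\quad(a>b).$$
The $N+1$ vectors $g_a$ are dependent, so Lemma 3.1 provides $C$ and $\sigma$. On the right side of its inequality, the factor indexed by $\min C$ is less than $r$. Hence $(\theta u)^{|C|}\le r\,u^{|C|-1}$. This gives $\theta^{N+1}\le r/u<r/s$, a contradiction. ∎

**Proposition 4.2.** *Every closed stable subset $K$ of $[0,1]^F$ is UE.*

*Proof.* We first show that any stable set $H\subset[0,1]^F$ is relatively weakly compact in $\ell^\infty(F)$. Otherwise (F2) gives sequences with
$$\alpha=\lim_i\lim_jx_j(f_i)\ne\beta=\lim_j\lim_ix_j(f_i).$$
Take $r<s$ strictly between $\alpha$ and $\beta$. Choose indices $i_1,j_1,i_2,j_2,\dots$ in this order, each sufficiently large. If $\alpha>\beta$, we obtain $x_{j_b}(f_{i_a})>s$ for $a\le b$ and $x_{j_b}(f_{i_a})<r$ for $a>b$. These are ladders of every length. If $\alpha<\beta$, the two conditions are exchanged, and reversing the order of the first $m$ terms gives a ladder of length $m$. Both cases contradict stability.

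Now put $B=\ell^\infty(F)$. The set $K$ is pointwise closed, hence weakly closed, hence weakly compact. Its weak and pointwise topologies therefore coincide.

Let $\mathcal U$ be a free ultrafilter on a set $I$. Define
$$J:B^{\mathcal U}\to\ell^\infty(F^I),\qquad J\big((x_\iota)\big)\big((f_\iota)\big)=\lim_{\mathcal U}x_\iota(f_\iota).$$
This is a linear isometry, because $f_\iota$ can be chosen so that $|x_\iota(f_\iota)|$ is as close as we like to $\|x_\iota\|$.

A ladder in $J(K^{\mathcal U})$ is given by finitely many strict inequalities. They hold simultaneously at some index $\iota$, which gives a ladder in $K$ with the same parameters and length. So $J(K^{\mathcal U})$ is stable, and hence relatively weakly compact. Since $J(B^{\mathcal U})$ is a closed subspace, $K^{\mathcal U}$ is relatively weakly compact in $B^{\mathcal U}$. Now apply (F3). ∎

*Proof of Theorem A(1).* By the two preceding results, $S(V)$ is UE when $V$ is finite-dimensional. If $E$ is of countable type, choose finite-dimensional subspaces $V_d$ with dense union. Elements of $S(E)$ are $1$-Lipschitz, so restriction embeds the compact space $S(E)$ in $\prod_dS(V_d)$. Hence $S(E)$ is UE.

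It follows that $\mathcal M(\mathcal A)$ is UE when $\mathcal A$ is of countable type. This includes all affinoid algebras, strict or not, since polynomials in finitely many generators are dense in them.

Let $K$ be a compact subset of a $k$-analytic space. Each $x\in K$ has a Hausdorff neighbourhood $W$ that is a finite union of affinoid domains [Be, §1.2]. By (F1), $W$ is UE. Choose a compact neighbourhood of $x$ in $K$ contained in $W$; it is UE as well. Finitely many such neighbourhoods cover $K$, so (F1) concludes the proof. ∎

In particular, *every separable compact subset of a Berkovich space is metrizable*. Indeed, a countable subset of $\ell^2(\Gamma)$, and therefore its weak closure, involves only countably many coordinates.

## 5. Proof of Theorem A(2)

Let $K$ be a weakly compact subset of the unit ball of $\ell^2(\Lambda)$, with $\Lambda$ infinite. Put $\Gamma=\Lambda\times\{+,-\}$ and
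$$C_n=\{r\in(0,1]^\Gamma:\ r_\gamma\ne1\text{ for at most }n\text{ indices }\gamma\}.$$
For $m\ge1$, the map
$$y\mapsto\big(1-\max(\pm y_\lambda-1/m,\,0)\big)_{(\lambda,\pm)}$$
sends $K$ continuously into $C_{m^2}$. These maps together separate points. As $K$ is compact, it suffices to construct continuous injections of the spaces $C_n$ into the unit polydiscs $\mathbb D^n_k$, over a single field $k$.

Choose a field $k_0$ containing distinct elements $c_\gamma$, $\gamma\in\Gamma$. Let $k=k_0(t_\gamma:\gamma\in\Gamma)$, with independent indeterminates $t_\gamma$ and the trivial valuation. Put
$$h_\gamma=\sum_{i=1}^nc_\gamma^{\,i-1}T_i,\qquad \ell_\gamma=h_\gamma+t_\gamma .$$
By the Vandermonde determinant, any $n$ of the $h_\gamma$ form a basis of the linear forms.

Given $r\in C_n$, choose an $n$-element set $I$ outside which $r=1$. Let $x_r\in\mathbb D^n_k$ be the Gauss norm with radii $r_\gamma$ in the coordinates $(\ell_\gamma)_{\gamma\in I}$. It is the largest seminorm $x\in\mathbb D_k^n$ satisfying $x(\ell_\gamma)\le r_\gamma$ for all $\gamma\in\Gamma$, so it does not depend on $I$.

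For finite $J\subset\Gamma$, put $k_J=k_0(t_\gamma:\gamma\in J)$. Let $r^J$ equal $r$ on $J$ and $1$ elsewhere. We claim that
$$x_r(f)=x_{r^J}(f)\qquad\text{for all }f\in k_J[T]. \tag{5.1}$$
To see this, write
$$f=\sum_\alpha\Big(\prod_{\gamma\in I\cap J}\ell_\gamma^{\alpha_\gamma}\Big)P_\alpha\big((h_\gamma)_{\gamma\in I\setminus J}\big),$$
where the polynomials $P_\alpha$ have coefficients in $k_J$. After substituting $h_\gamma=\ell_\gamma-t_\gamma$, the constant term of $P_\alpha$ becomes $P_\alpha((-t_\gamma)_{\gamma\in I\setminus J})$. By algebraic independence, this is nonzero whenever $P_\alpha\neq0$. Therefore, for $f\ne0$,
$$x_r(f)=\max_{P_\alpha\ne0}\ \prod_{\gamma\in I\cap J}r_\gamma^{\alpha_\gamma}.$$
The same formula holds for $r^J$, which proves (5.1).

Every $f\in k[T]$ lies in some $k_J[T]$ with $J$ finite and $|J|\ge n$. The continuous map $r\mapsto r^J$ takes values in the finite union of the closed sets $\{r:r=1\text{ outside }I\}$, where $I\subset J$ and $|I|=n$. On each of these, $r\mapsto x_r(f)$ is a maximum of finitely many monomials. So (5.1) shows that $r\mapsto x_r$ is continuous.

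Finally, (5.1) with $J=\{\gamma\}$ gives $x_r(\ell_\gamma)=r_\gamma$. Hence the map is injective. ∎

## 6. Proof of Theorem B

We may assume that all $\varepsilon_j\le1$.

**Upper bound.** We construct a neighbourhood $W_j$ of $x$ such that
$$a(f)\le x(f)+\varepsilon_j\|f\|\qquad(a\in W_j,\ f\in V_j). \tag{6.1}$$
Consider the norm $q=\max(x,\frac{\varepsilon_j}{2}\|\cdot\|)$ on $V_j$, and choose $t>1$ with $t^2\le1+\varepsilon_j/2$. There is a basis $(e_i)$ of $V_j$ such that
$$\max_i|\lambda_i|\,q(e_i)\le t\,q\Big(\sum_i\lambda_ie_i\Big)\qquad\text{for all }\lambda_i\in k.$$
For nontrivially valued $k$ this is [BGR, 2.6.2/3]. For trivially valued $k$, take a basis adapted to the flag of $q$-balls.

Put $W_j=\{a: a(e_i)<t\,q(e_i)\text{ for all }i\}$. For $a\in W_j$ and $f\in V_j$,
$$a(f)\le t^2q(f)\le q(f)+\tfrac{\varepsilon_j}2\|f\|\le x(f)+\varepsilon_j\|f\|.$$

**Construction of the sequence.** Put $\delta_i=2^{-i-2}\min_{l\le i}\varepsilon_l$, so that $2\sum_{i\ge j}\delta_i<\varepsilon_j$. Once $a_j$ has been chosen, say that $f$ *drops at $j$* if
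$$a_j(f)<e^{-\varepsilon_j}x(f).$$

Let $d\ge1$ and let $I\subset\{d,d+1,\dots\}$ be finite, possibly empty. As soon as the $a_i$ with $i\in I$ have been chosen, fix a vector $f_{d,I}\in V_d$ that satisfies $x(f_{d,I})>0$ and drops at every $i\in I$, provided such a vector exists.

At stage $j$, choose $a_j\in A\cap W_j$ such that
$$e^{-\delta_j}x(g)\le a_j(g)\le e^{\delta_j}x(g) \tag{6.2}$$
for every defined $g=f_{d,I}$ with $d\le j$ and $I\subset\{d,\dots,j-1\}$. These finitely many conditions define a neighbourhood of $x$, so the choice is possible.

**Counting the drops.** Let $N=\dim V_d$. Suppose some $f\in V_d$ drops at $N$ indices $d\le j_1<\dots<j_N$. Then $x(f)>0$, so all the vectors
$$g_i=f_{d,\{j_1,\dots,j_{i-1}\}}\qquad(1\le i\le N+1)$$
are defined. Put $p_l=a_{j_l}$ for $l\le N$, put $p_{N+1}=x$, and set $u_{il}=p_l(g_i)/x(g_i)$. Then $u_{i,N+1}=1$. For $l\le N$, (6.2) and the choice of $g_i$ give
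$$e^{-\delta_{j_l}}\le u_{il}\le e^{\delta_{j_l}}\quad(i\le l),\qquad u_{il}<e^{-\varepsilon_{j_l}}\quad(i>l).$$

The $g_i$ are dependent, so Lemma 3.1 provides $C$ and $\sigma$. Let $c=\min C\le N$ and $\Delta=\sum_{j\ge j_c}\delta_j$. Since $\sigma(c)>c$,
$$e^{-\Delta}\le\prod_{l\in C}u_{ll}\le\prod_{l\in C}u_{\sigma(l)l}\le e^{-\varepsilon_{j_c}+\Delta}.$$
This contradicts $2\Delta<\varepsilon_{j_c}$.

So each $f\in V_d$ drops at no more than $N-1$ indices $j\ge d$. At every other $j\ge d$, we have both (6.1) and
$$a_j(f)\ge e^{-\varepsilon_j}x(f)\ge x(f)-\varepsilon_j\|f\|.$$
This proves the theorem. ∎

**Sharpness.** Suppose the residue field of $k$ is infinite. Let $E=k[T_1,\dots,T_n]$ with the Gauss norm, and let $V_d$ consist of the polynomials of degree at most $d$. The Gauss point $x$ lies in the closure of $A=\mathbb D^n_k(k)$. Any $\dim V_d-1$ points of $A$ are zeros of some $f\in V_d$ with $x(f)=\|f\|=1$. So the bound cannot be lowered when all $\varepsilon_j<1$.

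## 7. Proof of Theorem C

Given Theorem A, the arguments follow classical ones for metric spaces [MS] and Eberlein compacta [Sc]. We give the details.

Let $K\subset X$ be compact. Realize it as a weakly compact subset of the unit ball of $\ell^2(\Gamma)$, and let $\mu$ be a finite Borel measure on $K$. Every finite partial sum of $\sum_\gamma\int y_\gamma^2\,d\mu$ is at most $\mu(K)$. Hence
$$\Gamma_0=\Big\{\gamma:\int y_\gamma^2\,d\mu>0\Big\}$$
is countable, and $K_0=K\cap\ell^2(\Gamma_0)$ is compact and metrizable. For $\gamma\notin\Gamma_0$, the open set $\{y_\gamma\ne0\}$ is null. Therefore $\operatorname{supp}\mu\subset K_0$.

**Part (1).** Cover $X$ by countably many relatively compact open sets $U_n$. For a Borel measure $\mu$ on $X$, the set $U_n\cap\operatorname{supp}\mu$ lies in the support of $\mu|_{\overline{U_n}}$, so it is second countable. Thus $\operatorname{supp}\mu$ is second countable and regular, hence separable and metrizable.

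**Part (2).** Countable sets are measure-free, and so are subsets and countable unions of measure-free sets. Suppose that $\kappa=\operatorname{dens}(k)+\aleph_0$ is measure-free. By $\sigma$-compactness, it suffices to show that the measure $\mu$ on $K$ above is Radon.

An affinoid algebra has a dense subset of cardinality at most $\kappa$, so its spectrum has a base of cardinality at most $\kappa$. This bound passes to subspaces and to Hausdorff finite unions of compacta. It therefore holds for $K$, by the covering used at the end of §4.

For $m\ge1$ and $y\in K$, consider the finite set $\Gamma_m(y)=\{\gamma\notin\Gamma_0:|y_\gamma|>1/m\}$. For $j\ge1$, put
$$Y_{m,j}=\{y\in K:|\Gamma_m(y)|=j\}.$$
This is a difference of two open sets. It is partitioned into the sets
$$Y_{m,j}\cap\bigcap_{\gamma\in I}\{|y_\gamma|>1/m\},\qquad I\subset\Gamma\setminus\Gamma_0,\quad |I|=j.$$
These pieces are null and relatively open. Hence at most $\kappa$ of them are nonempty, and every union of them is Borel. Thus $\mu$ induces a finite measure on all subsets of the set of nonempty pieces, vanishing on singletons. This measure must be zero, so $\mu(Y_{m,j})=0$.

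Since $K\setminus K_0=\bigcup_{m,j}Y_{m,j}$, the measure $\mu$ is carried by the compact metrizable set $K_0$. It is therefore Radon.

Conversely, suppose $\operatorname{dens}(k)$ is not measure-free. For each $m$, choose a maximal subset $D_m\subset k^\circ$ with mutual distances at least $1/m$. The elements of $\bigcup D_m$, together with the inverses of its nonzero elements, are dense in $k$. So some $D_m$ carries a probability measure $\nu$ on all its subsets that vanishes on singletons.

Define $\mu(Y)=\nu(Y\cap D_m)$ for Borel sets $Y\subset\mathbb D^1_k$. For $a\in D_m$, the open set $\{|T-a|<1/m\}$ meets $D_m$ only in $a$, so it is null. The union of these open sets has measure $1$, while each of its compact subsets has measure $0$. Thus $\mu$ is not Radon. This adapts Jonsson's example.

**Part (3).** Take $K=X$, and send a Radon probability measure $\mu$ to
$$\Big(2^{-m}\int y_{\gamma_1}\cdots y_{\gamma_m}\,d\mu\Big)_{m\ge1,\ (\gamma_1,\dots,\gamma_m)\in\Gamma^m}.$$
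By the Cauchy–Schwarz inequality, the sum of the squares of these coordinates is at most $\sum_m4^{-m}$. Each coordinate is continuous in $\mu$. The map is injective by the Stone–Weierstrass theorem. It therefore embeds the compact space of Radon probability measures in a Hilbert ball with its weak topology. ∎

**Remark.** On an arbitrary Hausdorff $k$-analytic space, a $\sigma$-finite Radon measure is carried by a $\sigma$-compact open subset $U$. Its support is the closure of the support of its restriction to $U$, and so it is separable as well.

## 8. Proof of Theorem D

For a finite-dimensional vector space $V$ over any field, let $\operatorname{Sub}(V)\subset\{0,1\}^V$ be the space of linear subspaces. Give the field and $V$ their trivial norms. Then $\operatorname{Sub}(V)$ identifies with the closed set of $\{0,1\}$-valued seminorms in $S(V)$. Hence it is UE.

**Part (1).** Let the extension be $L/k_0$, and write $L=\operatorname{Frac}R$ with $R$ a finitely generated $k_0$-algebra. The Riemann–Zariski space is the compact subset of $\{0,1\}^L$ formed by the valuation rings of $L$ containing $k_0$.

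Let $V\subset R$ be a subspace of finite dimension $N$. To $(W_0,\dots,W_N)\in\operatorname{Sub}(V)^{N+1}$ associate the relation
$$f\preceq g\iff\text{every }W_i\text{ containing }g\text{ contains }f.$$
This defines a continuous map to $\{0,1\}^{V\times V}$. Its image $Q(V)$ is UE by (F1).

If $z$ is a valuation of $L$ trivial on $k_0$, the sets $\{f\in V:z(f)\le z(g)\}$, for $g\in V$, form a chain of at most $N+1$ subspaces. So the relation $z(f)\le z(g)$ on $V$ belongs to $Q(V)$. Exhausting $R$ by an increasing sequence of such subspaces $V_d$ gives a continuous injection of the Riemann–Zariski space into $\prod_dQ(V_d)$. This proves (1).

**Part (2).** Choose an algebraically closed, maximally complete extension $k'$ of $k$ with value group $\mathbb R_{>0}$. The restriction map $Z(R\otimes_kk')\to Z(R)$ is continuous. It is surjective because any two valued extensions of $k$ embed over $k$ in a common one. The Fréchet–Urysohn property passes to images under continuous closed surjections, so we may assume $k=k'$.

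Fix $z\in Z(R)$. We will construct a continuous map $\Phi$ from $Z(R)$ to a UE compactum such that $\Phi^{-1}(\Phi(z))=\{z\}$. This suffices. Indeed, if $z\in\overline A$, there are $a_j\in A$ with $\Phi(a_j)\to\Phi(z)$. Every cluster point of $(a_j)$ equals $z$, so $a_j\to z$ by compactness.

Let $V\subset R$ be a finite-dimensional subspace. In any valued extension of a maximally complete field, finite-dimensional subspaces have orthogonal bases [HHM, Proposition 12.1]. Apply this to $V/(V\cap\ker z)$, lift the resulting basis, and add a basis of $V\cap\ker z$. We obtain a basis $(e_i)$ of $V$ with
$$z\Big(\sum_i\lambda_ie_i\Big)=\max_i|\lambda_i|\,z(e_i). \tag{8.1}$$
Rescale it so that any two nonzero values $z(e_i)$ whose ratio lies in $\mathbb R_{>0}$ are equal. A *block* is the set of all indices with a given nonzero value. We record two kinds of data about $a\in Z(R)$.

(i) We record the truth values of $a(e_i)=0$, and of $a(e_i)\le t\,a(e_j)$ for $t\in\Theta$. Here the countable set $\Theta$ consists of the positive rationals together with the numbers $\inf\{t>0:z(e_i)\le t\,z(e_j)\}$ that are positive and finite. By monotonicity in $t$, if $a$ and $z$ agree on these conditions for $t\in\Theta$, they agree for all $t>0$.

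(ii) For each block $B$, put $M=\max_{i\in B}a(e_i)$. Writing $\tilde k$ for the residue field, we record
$$W_B(a)=\Big\{\tilde c\in\tilde k^B:\ M=0\ \text{ or }\ a\Big(\sum_{i\in B}c_ie_i\Big)<M\Big\},$$
where $c\in(k^\circ)^B$ lifts $\tilde c$. By the ultrametric inequality, the condition is independent of the lift and defines a subspace. For fixed $\tilde c$ the condition is clopen in $a$. So $W_B:Z(R)\to\operatorname{Sub}(\tilde k^B)$ is continuous. By (8.1), $W_B(z)=0$.

Suppose $a$ has the same data as $z$. By (i), $a$ and $z$ order the vectors $\lambda e_i$ ($\lambda\in k$) in the same way. We check that (8.1) also holds for $a$. This is clear if the maximum is zero. Otherwise, the indices attaining it lie in one block $B$, on which $a(e_i)$ is constant. Scale so that $\max_{i\in B}|\lambda_i|=1$. Since $W_B(a)=0$, the value $a(\sum_{i\in B}\lambda_ie_i)$ equals the maximum. The terms outside $B$ are strictly smaller, so (8.1) holds for $a$. Consequently $a$ and $z$ induce the same relation on $V\times V$.

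Now exhaust $R$ by an increasing sequence of such subspaces, and let $\Phi$ record all their data. Its target is a countable product of two-point spaces and spaces $\operatorname{Sub}(\tilde k^B)$, so it is UE. We have just shown that $\Phi^{-1}(\Phi(z))=\{z\}$. Thus $Z(R)$ is Fréchet–Urysohn.

The same holds for the coarser topology generated by the sets $\{a:a(f)\le a(g)\ne0\}$. Suppose $z$ lies in the coarse closure of $A$. Its basic coarse neighbourhoods are constructibly clopen, are stable under finite intersection, and meet $A$. By compactness, some $z'$ in the constructible closure of $A$ belongs to all of them. A sequence in $A$ converging constructibly to $z'$ then converges coarsely to $z$.

Finally, the adic unit polydisc is a subspace of $Z(k[T_1,\dots,T_n])$ with the coarse topology, because completion does not change the adic spectrum [Hu, Proposition 3.9]. An adic space locally of finite type over $(k,k^\circ)$ embeds locally in such polydiscs. The Fréchet–Urysohn property is local and passes to subspaces, which completes the proof. ∎

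**Remark.** In (2), "Fréchet–Urysohn" cannot be replaced by "UE". Suppose $|k^\times|=\mathbb R_{>0}$, and consider the Gauss valuations of rational radius in $Z(k[T])$. The clopen sets $\{z(T)\le t\}$ cut out uncountably many different subsets of this countable set. Its closure is therefore a separable compact space that is not metrizable.
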